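\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\e{\varepsilon}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\H{\mathcal H}
\def\N{\mathcal N}

\title{The dynamical Newtonian limit of fourth-order gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For all non-tachyonic couplings, time-dependent solutions of the full fourth-order field equations with collisionless matter are proved to have a Newtonian limit, with error $O(c^{-2})$. The limit persists when radiation of Newtonian amplitude is added, the ghost included. For tachyonic couplings it fails in general.
\end{abstract}

\bigskip

\noindent
The subject of this paper is the theory with the Lagrangian
\[
L_{\rm g}=c^4(8\pi G)^{-1}\left(R/2-\alpha R_{\mu\nu}R^{\mu\nu}-\beta R^2\right).\tag{1}
\]
The signature is $(-+++)$, and $\alpha$, $\beta$ are the parameters of SCHMIDT (1986) with coupling length $l=1$. We put
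\[
m_2^{-2}=2\alpha,\qquad m_0^{-2}=-4(\alpha+3\beta),\qquad F=1+R/(3m_0^2),
\]
choose units with $8\pi G=1$, and absorb the factor $c^{-4}$ into $T_{\mu\nu}$. With $E$ the Einstein tensor, the field equation is (cf. L\"U et al. (2015))
\[
FE+\frac{R^2}{12m_0^2}\,g+(g\Box-\nabla\nabla)F-m_2^{-2}W=T,\tag{2}
\]
where
\[
\begin{aligned}
W&=\Box E+\tfrac13(g\Box-\nabla\nabla)R+Q,\\
Q_{\mu\nu}&=2R_{\mu\lambda\nu\kappa}R^{\lambda\kappa}-\tfrac23RR_{\mu\nu}
-\tfrac12g_{\mu\nu}\left(R_{\lambda\kappa}R^{\lambda\kappa}-\tfrac13R^2\right).
\end{aligned}\tag{3}
\]
$W$ is a multiple of the Bach tensor. It is free of trace and divergence, and $W[\Omega g]=\Omega^{-1}W[g]$. The couplings are called non-tachyonic if
\[
\alpha\ge0,\qquad \alpha+3\beta\le0,\qquad\text{i.e.,}\qquad 0<m_0,m_2\le\infty.\tag{4}
\]

\bigskip

STELLE (1978) found the field of a point mass in the linearized theory. SCHMIDT (1986) obtained the slow-motion limit for all $\alpha,\beta$ by dropping products and time derivatives of the potentials, and QUANDT, SCHMIDT (1991) went on to theories of higher order. Post-Newtonian terms have been computed by ZHU, LI (2026) and TEDESCO (2026). These derivations are formal. They do not show that eq. (2) has solutions which behave in the assumed way.

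For Einstein's theory this was shown by RENDALL (1994) for collisionless matter and by OLIYNYK (2007) for fluids. For fourth-order gravity, local existence at fixed $c$ is known from NOAKES (1983), cf. also FIGUERAS, HELD, KOV\'ACS (2024). LEFLOCH, MA (2026) study another limit, in which $f(R)$ gravity tends to Einstein's theory. We know of no proof of the limit $c\to\infty$ for eq. (2). The difficulty is that the massive fields, one of which has negative energy, must be controlled over a number of oscillations that grows like $c$. Below we prove the limit in the whole range (4), without symmetry and without a restriction on the size of the Newtonian solution. We also show that (4) is necessary.

\bigskip

Let $\e=1/c$ and $x^0=ct$, so that $\partial_0=\e\partial_t$. We write $\partial=(\partial_0,D)$, with $D$ the spatial gradient. The masses are kept fixed as $\e\to0$. The matter is a collisionless gas with distribution function $f(t,x,v)\ge0$. A particle has covariant momentum $p_i=\e v_i$, and $p_0<0$ is determined by $g^{\mu\nu}p_\mu p_\nu=-1$. Then
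\[
\partial_tf+\{f,\H\}=0,\quad \H=\frac{-p_0-1}{\e^2},\quad
T_{\mu\nu}=\frac{\e^2}{\sqrt{-\det g}}\int f\,\frac{p_\mu p_\nu}{p^0}\,dv,\tag{5}
\]
where $\{f,\H\}=\partial_v\H\cdot\partial_xf-\partial_x\H\cdot\partial_vf$. As usual, eq. (5) implies $\dv_gT=0$.

Put $\rho=\int f\,dv$ and $j=\int vf\,dv$. Let $K_m=(m^2-\Delta)^{-1}$ be convolution with $e^{-mr}/(4\pi r)$, and $K_\infty=0$. The Newtonian system is
\[
\partial_tf^N+\{f^N,\H^N\}=0,\qquad \H^N=\tfrac12|v|^2-\phi,\tag{6}
\]
with the potentials
\[
\begin{gathered}
\phi=\tfrac12\left(K_0+\tfrac13K_{m_0}-\tfrac43K_{m_2}\right)\rho^N,\qquad
\psi=\tfrac12\left(K_0-\tfrac13K_{m_0}-\tfrac23K_{m_2}\right)\rho^N,\\
\zeta=(K_0-K_{m_2})j^N .
\end{gathered}\tag{7}
\]
Here $\phi,\psi$ are the potentials of STELLE and SCHMIDT, and $\zeta$ is the vector potential given by ZHU, LI. They define the metric $g^N$ with components
\[
g^N_{00}=-1+2\e^2\phi,\qquad g^N_{0i}=-2\e^3\zeta_i,\qquad g^N_{ij}=(1+2\e^2\psi)\delta_{ij}.\tag{8}
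\]

\medskip\noindent
{\bf Theorem 1.} {\it Assume (4). Let $s\ge7$ be an integer, and let $f^N\ge0$ be a smooth, compactly supported solution of eqs. (6), (7) on $[0,t_*]$. For all sufficiently large $c$, eqs. (2), (5) have a classical solution on $[0,t_*]\times\mathbb R^3$ with $f(0)=f^N(0)$ and}
\[
\|f-f^N\|_{H^s}+c^2\|g-g^N\|_{L^6}+c^2\|D(g-g^N)\|_{H^s}\le Cc^{-2}\tag{9}
\]
{\it for $0\le t\le t_*$, with $C$ independent of $c$.}

\medskip
If both masses are finite, then $t_*$ and $0\le f^N(0)\in C_c^\infty$ are arbitrary. Indeed, the kernel of $\phi$ then has a bounded gradient, and its second derivatives are $O(1/r)$. Hence the support of $f^N$, then $\rho^N$, and then $D^2\phi$ are bounded on bounded time intervals, and the local solution of eq. (6) continues for all times.

Theorem 1 will follow from Theorem 2, which also covers initial fields that are not adjusted to the matter.

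\bigskip

We begin with two conformal transformations. For a metric $k$ and a function $w$ put
$\Lambda(w)=\frac32\left(dw\otimes dw-\frac12|dw|^2k\right)$, which depends only on the conformal class of $k$. For $\Omega>0$ and a symmetric tensor $S$ one has
\[
\Omega E[\Omega k]=\Omega E[k]+(k\Box_k-\nabla\nabla)\Omega+\Omega\Lambda(\ln\Omega),\tag{10}
\]
\[
\dv_{\Omega k}(\Omega^{-1}S)=\Omega^{-2}\left(\dv_kS-\tfrac12(\tr_kS)\,d\ln\Omega\right).\tag{11}
\]

The first transformation is the usual one to the Einstein frame (WHITT (1984)). Put $F=e^\sigma$, $\tilde g=e^\sigma g$ and $V=\frac34m_0^2(1-e^{-\sigma})^2$. By eq. (10), eq. (2) and its trace become
\[
E[\tilde g]-m_2^{-2}W[\tilde g]=\Theta,\qquad \Theta:=e^{-\sigma}T+\Lambda(\sigma)-V\tilde g,\tag{12}
\]
\[
\Box_{\tilde g}\sigma=\tfrac23V'(\sigma)+\tfrac13e^{-2\sigma}\tr_gT.\tag{13}
\]
Conversely, eq. (13) and the trace of eq. (12) give $R[g]=e^\sigma(4V+2V')=3m_0^2(e^\sigma-1)$, so eqs. (12), (13) imply eq. (2). Eqs. (5), (11), (13) alone yield $\dv_{\tilde g}\Theta=0$. For $m_0=\infty$ we put $\sigma=V=0$ and omit eq. (13).

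The second transformation is $\tilde g=\Omega\hat g$. By eqs. (3) and (10), $\Omega$ times eq. (12) contains the term
\[
(\hat g\Box-\nabla\nabla)\left(\Omega-R[\hat g]/(3m_2^2)\right).
\]
It prevents the equations from being diagonal, and we remove it by requiring $\Omega=1+R[\hat g]/(3m_2^2)$. This is a semilinear wave equation for $\Omega^{-1/2}$ in the metric $\tilde g$, so locally it is no restriction. For $m_0=m_2$ one may take $\hat g=g$; that is the diagonal case used by FIGUERAS, HELD, KOV\'ACS.

Following NOAKES, we treat the curvature as an independent unknown and use harmonic coordinates. Until the end of Lemma 1, all operations refer to $\hat g$ unless marked otherwise. Let
\[
\Gamma_\nu=\hat g^{\lambda\kappa}\left(\partial_\lambda\hat g_{\kappa\nu}-\tfrac12\partial_\nu\hat g_{\lambda\kappa}\right),\qquad
P_{\mu\nu}=\nabla_{(\mu}\Gamma_{\nu)}-\tfrac12\hat g_{\mu\nu}\nabla^\lambda\Gamma_\lambda,
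\]
where $\Gamma$ is regarded as a covector in the fixed coordinates. The \emph{reduced system} for $(\hat g,Y,\sigma,f)$ consists of
\[
E[\hat g]-P=m_2^2Y,\tag{14}
\]
\[
-\Box Y+m_2^2\Omega Y=\Omega\Theta-\Omega\Lambda(\ln\Omega)+m_2^{-2}Q_Y,\qquad \Omega:=1-\tfrac13\tr Y,\tag{15}
\]
and eqs. (5), (13) with $g=e^{-\sigma}\Omega\hat g$. The tensor $Q_Y$ arises from $Q$ if the Ricci tensor is replaced by $m_2^2(Y-\frac12\hat g\tr Y)$ and $R$ by its trace; the Riemann tensor is kept. For $m_2=\infty$ we put $Y=0$, $\Omega=1$, and use $E[\hat g]-P=\Theta$ instead of eqs. (14), (15).

Let $Z=\dv Y$. Cauchy data are called \emph{admissible} if
$\Gamma=\partial_0\Gamma=Z=\partial_0Z=0$ at $t=0$, the second time derivatives being taken from the reduced system.

\medskip\noindent
{\bf Lemma 1.} {\it A solution of the reduced system with admissible data, with $\hat g,Y,\sigma\in C^5$ and $f\in C^1$, solves eqs. (2), (5).}

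\medskip\noindent
{\it Proof.} Let $m_2<\infty$ and $X=\Omega\left(E[\tilde g]-m_2^{-2}W[\tilde g]-\Theta\right)$. Eqs. (3), (10), (14), (15) give
\[
X=\Omega P-m_2^{-2}\left(\Box P-\tfrac13(\hat g\Box-\nabla\nabla)\tr P+Q-Q_Y\right).\tag{16}
\]
By eq. (14), $Q-Q_Y$ is a homogeneous linear expression in $P$. Hence so is $\tr X$, since the derivatives of $P$ cancel in the trace.

Now $\Omega^{-1}X$ is divergence-free for $\tilde g$, so eq. (11) gives $\dv X=\frac12(\tr X)\,d\ln\Omega$. The Bianchi identity and eq. (14) give $\dv P=-m_2^2Z$. By the Ricci identity, $\dv\Box P-\Box\dv P$ and $\dv(\hat g\Box-\nabla\nabla)\tr P$ are homogeneous linear in $P,\nabla P$. Thus
\[
\Box\Gamma_\nu+R_\nu{}^\lambda\Gamma_\lambda=-2m_2^2Z_\nu,\qquad
\Box Z=\text{linear in }(\Gamma,\partial\Gamma,\partial^2\Gamma).\tag{17}
\]
The first equation shows that also $\partial_0^2\Gamma=0$ at $t=0$. Differentiating it once, we obtain a homogeneous linear system of wave equations for $(\Gamma,\partial\Gamma,Z)$, coupled through derivatives of at most first order and with zero data. So $\Gamma=0$, $P=0$ and $X=0$, which is eq. (12). For $m_2=\infty$ one has $\dv P=0$ directly, with the same conclusion. $\square$

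\bigskip

Next we introduce Newtonian variables. Indices are now moved with the Minkowski metric $\eta$, and $\bar h=h-\frac12\eta\tr h$. Put
\[
\hat g=\eta+\e^2h,\quad Y=\e^2y,\quad \sigma=\e^2z,\quad a=y+\tfrac12\bar h,\quad u=(a,y,z),
\]
and $M=\operatorname{diag}(0,m_2,m_0)$, $\Box_*=\hat g^{\lambda\kappa}\partial_\lambda\partial_\kappa$. A component with infinite mass is omitted. In the linearized theory, such a splitting into three fields is due to TEYSSANDIER (1989).

The letter $b$ denotes any tensor-valued function of $(\e,u)$, or of $(\e,u,v)$, which is smooth up to $\e=0$. On a bounded set of $(u,v)$ it is defined for all small $\e$. Products are written schematically.

The tensor $R_{\mu\nu}[\hat g]-\nabla_{(\mu}\Gamma_{\nu)}$ equals $-\frac12\Box_*\hat g_{\mu\nu}$ plus terms quadratic in $\partial\hat g$. So eq. (14) reads
\[
-\Box_*h=2m_2^2\bar y+\e^2(b\,\partial h\,\partial h+b\,y).\tag{18}
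\]
From eq. (5) we have $\e^{-2}T=\vartheta+\e^2\int fb\,dv$, where
\[
\vartheta_{00}=\rho,\qquad \vartheta_{0i}=-\e j_i,\qquad \vartheta_{ij}=0.
\]
Eq. (15) is the equation for $y$. Adding half the trace reverse of eq. (18) to it gives the equation for $a$, and $\Omega$ times eq. (13) is the one for $z$. Together,
\[
(-\Box_*+M^2)u=\theta[f]+\e^2N(u,f),\qquad \theta[f]=(\vartheta,\vartheta,\rho/3),\tag{19}
\]
\[
N=b\,\partial u\,\partial u+b\,Mu+b\,y\,D\partial h+\int fb\,dv.\tag{20}
\]
The third term comes from $\Box Y$ and $Q_Y$, after $\partial_0^2h$ has been eliminated by eq. (18). The system (19) also holds for $m_2=\infty$, and then this term is absent.

The physical metric and the Hamiltonian are
\[
g=\eta+\e^2\ell(u)+\e^4b\,u\,u,\qquad \ell(u)=h-\left(z+\tfrac13\tr y\right)\eta,\tag{21}
\]
\[
\H=\tfrac12|v|^2-\tfrac12\ell(u)_{00}-\e\,\ell(u)_{0i}v_i+\e^2b.\tag{22}
\]

The Newtonian field is $u^N=(M^2-\Delta)^{-1}\theta[f^N]$. Inserting it into $\ell$ gives exactly $\eta+\e^2\ell(u^N)=g^N$. Write $u^N=u'+\e u''$, where $u''$ contains the $0i$-components. Eq. (6) conserves mass and momentum. Therefore $\partial_t^k\rho^N$ and $\partial_t^kj^N$ have zero mean for $k\ge1$, and $\partial_t^k\rho^N$ has zero first moments for $k\ge2$. The multipole expansion gives
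\[
\begin{gathered}
u',u''=O(|x|^{-1}),\qquad \partial_t^ku',\ \partial_t^ku''=O(|x|^{-2})\quad(k\ge1),\\
\partial_t^ku'=O(|x|^{-3})\quad(k\ge2).
\end{gathered}\tag{23}
\]
Each spatial derivative gains one more power, and the massive components decay exponentially.

For fields with $u(t)\in L^6$ we use the norms
\[
\|u\|_k=\|\partial u\|_{H^k}+\|Mu\|_{H^k}.
\]
By Sobolev's inequality, $\|u\|_s$ controls $u$ and $\partial u$ in $L^\infty$. If it is bounded, multiplication by $b(\e,u)$ is a bounded operator on $L^{6/5}$ and on $H^k$, $k\le s+1$, with Lipschitz dependence on $u$. The sign $\lesssim$ hides constants independent of $\e$.

\medskip\noindent
{\bf Theorem 2.} {\it Let the hypotheses of Theorem 1 hold, and let $A_0>0$. There is $\e_0>0$ with the following property. Take $\e\le\e_0$, $f(0)=f^N(0)$, and any admissible data with
\[
A:=\|(u-u^N)(0)\|_{s+2}\le A_0 .
\]
Then the solution exists on $[0,t_*]$ and satisfies eqs. (2), (5). If $u^R$ solves $(-\Box_\eta+M^2)u^R=0$ with the Cauchy data of $u-u^N$, then
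\[
\|f-f^N\|_{H^s}+\|u-u^N-u^R\|_s\lesssim\e^2+\e^{1/2}A\tag{24}
\]
on $[0,t_*]$, and for every ball $B\subset\mathbb R^3$}
\[
\int_0^{t_*}\|u^R\|^2_{H^{s+1}(B)}\,dt\le C_B\,\e A^2.\tag{25}
\]

Since $A_0$ is arbitrary, the initial metric may contain massless, scalar and ghost waves of the same order as the Newtonian field itself. Still $f\to f^N$, and $c^2(g-g^N)\to0$ in $L^2([0,t_*];H^{s+1}(B))$.

\bigskip

We first show that there are many admissible data. Let $\mathcal X=H^{s+1}\cap L^{6/5}$. Consider Cauchy data with $u\in L^6$ and $\partial u\in L^2$, normed by $\|D\partial u\|_{\mathcal X}+\|Mu\|_{\mathcal X}$. This norm controls $\|u\|_{s+2}$, because $\|w\|_{L^2}\lesssim\|Dw\|_{L^{6/5}}$. It is bounded for $u^N$ by (23).

\medskip\noindent
{\bf Lemma 2.} {\it Let $d_0>0$. Prescribe the Cauchy data of $a_{ij}$, $y_{ij}$ and $z$ arbitrarily, at a distance $d\le d_0$ in this norm from those of $u^N$. For small $\e$ they can be completed to admissible data with $A\lesssim d+\e^2$.}

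\medskip\noindent
{\it Proof.} We have $\e^{-2}\Gamma_\nu=\partial^\mu\bar h_{\mu\nu}+\e^2b\,\partial u$ and $\e^{-2}Z_\nu=\partial^\mu y_{\mu\nu}+\e^2b\,\partial u$. Let $(w,m)$ stand for $(a,0)$ and for $(y,m_2)$. Eliminating $\partial_0^2u$ by eq. (19), we can write the four conditions of admissibility as
\[
\partial_0w_{0\nu}=\partial_iw_{i\nu}+\e^2b\,\partial u,\tag{26}
\]
\[
(m^2-\Delta)w_{0\nu}=\vartheta_{0\nu}-\partial_i\partial_0w_{i\nu}
+\e^2\Big(b\,D\partial u+b\,\partial u\,\partial u+b\,Mu+\int fb\,dv\Big).\tag{27}
\]

The linear part is triangular. The equations with $\nu=1,2,3$ give the data of $w_{0i}$ in terms of the prescribed ones, and then those with $\nu=0$ give the data of $w_{00}$. Each step is bounded in our norm, since $D^2K_m$ and $mK_m$ are bounded on $\mathcal X$ by the Calder\'on--Zygmund and Mikhlin theorems.

By $\partial_t\rho^N=-\partial_ij^N_i$, the data of $u^N$ satisfy this linear part up to the terms $\e^2K_m\partial_tj^N$ in eq. (26) and $\e^2\partial_iK_m\partial_tj_i^N$ in eq. (27). By (23), the gradient of the first term and the second term itself are $O(\e^2)$ in $\mathcal X$.

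The bracket in eq. (27) and $D(b\,\partial u)$ are bounded Lipschitz maps from bounded sets of data into $\mathcal X$. For the $L^{6/5}$ norm, note that $\partial u\,\partial u\in L^1\cap L^2$. Hence the difference $\xi$ between the unknown data and those of $u^N$ obeys an equation $\xi=\xi_0+\e^2\mathcal B(\xi)$, where $\|\xi_0\|\lesssim d$ and $\mathcal B$ is bounded and Lipschitz on bounded sets, uniformly in $\e$. The contraction principle applies. $\square$

\medskip
For $d=0$ we get $A\lesssim\e^2$. The flat energy is conserved, so $\|u^R(t)\|_{s+2}\lesssim A$. Then (21) and (24) yield (9), and Theorem 1 follows from Theorem 2.

\bigskip

Two linear estimates are needed. In the time $t$, a source in eq. (19) enters the energy inequality with a factor $\e^{-1}$. For a slowly varying source this factor can be avoided by an integration by parts in time, which plays the role of the subtraction of the Newtonian potential in OLIYNYK (2007). Put $\|S\|_*=\|S\|_{L^{6/5}}+\|S\|_{H^{s-1}}$.

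\medskip\noindent
{\bf Lemma 3.} {\it Let $\|u\|_s\lesssim1$ on $[0,t_1]$, $t_1\le t_*$. Let $w$ have zero Cauchy data and solve $(-\Box_*+m^2)w=S+n$, $m\ge0$. Let $k=s$, or let $k=s+1$ and $S=0$. Then, for small $\e$,}
\[
\|\partial w\|_{H^k}+m\|w\|_{H^k}\lesssim\|S(0)\|_*+\int_0^t\left(\|\partial_tS\|_*+\e^{-1}\|n\|_{H^k}\right)dt'.\tag{28}
\]

\noindent
{\it Proof.} Call the left side $J$. Let $w_I=D^Iw$, $S_I=D^IS$, and
\[
\mathcal E=\frac12\sum_{|I|\le k}\int\left(-\hat g^{00}(\partial_0w_I)^2+\hat g^{ij}\partial_iw_I\partial_jw_I+m^2w_I^2\right)dx,
\]
which is comparable to $J^2$. We have $\|\partial\hat g\|_{H^s}\lesssim\e^2$. Taking $\partial_0^2w$ from the equation, we get
\[
\|[D^I,\Box_*]w\|_{L^2}\lesssim\e^2\|\partial^2w\|_{H^{k-1}}\lesssim\e^2\left(J+\|S\|_*+\|n\|_{H^k}\right).
\]
Multiply the equation for $w_I$ by $\partial_tw_I$ and integrate over space. At top order this is justified by the usual mollification. The result is
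\[
\frac d{dt}\Big(\mathcal E-\sum_I\int S_Iw_I\Big)=-\sum_I\int(\partial_tS_I)w_I
+O\left(\big(\e^{-1}\|n\|_{H^k}+\e\|S\|_*+\e J\big)J\right).
\]
Now $|\int S_Iw_I|\lesssim\|S\|_*J$. For $I=0$ this follows from $\|w\|_{L^6}\lesssim\|Dw\|_{L^2}$, and otherwise one moves a derivative from $S$ to $w$. The same bound holds with $\partial_tS$ in place of $S$. Integrate in time, use $\|S(t)\|_*\le\|S(0)\|_*+\int_0^t\|\partial_tS\|_*$, and divide by the supremum of $J$ over $[0,t]$. Gronwall's inequality gives (28). $\square$

\medskip
The second estimate is (25), a classical local energy decay bound (cf. MORAWETZ (1968)). We include the short proof. A component of $u^R$ with mass $m$ is a sum of two terms
\[
w_\pm=\int e^{\pm i\omega x^0+i\xi\cdot x}q_\pm(\xi)\,d\xi,\qquad \omega=(m^2+|\xi|^2)^{1/2},
\]
with $\int\omega^2|q_\pm|^2d\xi\lesssim\|u^R(0)\|_0^2$. In polar coordinates, $d\xi=\omega|\xi|\,d\omega\,dS$. For fixed $x$, Plancherel's theorem in $x^0$ and Schwarz's inequality on the sphere give
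\[
\int_{\mathbb R}|w_\pm|^2dx^0\lesssim\iint\omega^2|\xi|^2|q_\pm|^2dS\,d\omega=\int\omega|\xi|\,|q_\pm|^2d\xi\lesssim\|u^R(0)\|_0^2 .
\]
Apply this to $D^Iu^R$, $|I|\le s+1$, integrate over $x\in B$, and use $dt=\e\,dx^0$. This proves (25).

\bigskip

\noindent
{\it Proof of Theorem 2.} If $m_2<\infty$, differentiate eq. (18) and adjoin $Dh$ as an unknown. Then eq. (19) is a diagonal quasilinear system of wave equations whose right side contains only first derivatives of the unknowns and moments of $f$. For such systems coupled to eq. (5), the standard iteration (CHOQUET-BRUHAT (1971, 2009)) gives a unique local solution. It continues as long as $\e^2|u|$ is small and the support of $f$ and the quantity
\[
\|u\|_s+\|\partial h\|_{H^{s+1}}+\|f\|_{H^s}
\]
stay bounded. For $m_2=\infty$ the middle term is omitted, here and in $e(t)$ below. Time derivatives are obtained from the equations, and $s\ge7$ gives $u\in C^5$, $f\in C^1$. Thus Lemma 1 applies.

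Put $\delta=f-f^N$ and $w=u-u^N-u^R$. Let $w^h$, $h^N$, $h^R$ be formed from $w$, $u^N$, $u^R$ as $h$ is formed from $u$. Define
\[
e(t)=\|\delta\|_{H^s}+\|w\|_s+\e\|\partial w^h\|_{H^{s+1}},\qquad e(0)=0 .
\]
The factor $\e$ matters. The last derivative of $h$ is allowed to grow, and this can be tolerated because it enters eq. (19) only through $\e^2N$.

Let $[0,t_1]\subset[0,t_*]$ be an interval of existence on which $e\le1$. There $\|u\|_s\lesssim1$. By eq. (22), the characteristics obey $|\dot v|\le C+O(\e)$ and $\dot x=v+O(\e)$ on bounded sets of $v$, with $C$ independent of the set. So for small $\e$ the supports of $f$ and $f^N$ lie in $B\times B$, with a fixed ball $B$. Put
\[
\lambda(t)=\e^2+e(t)+\|u^R(t)\|_{H^{s+1}(B)} .
\]
We estimate the three parts of $e$ in turn.

\medskip
(i) Since $\ell(u^N)_{00}=2\phi$ and $\ell(u^N)_{0i}=-2\e\zeta_i$, eq. (22) gives
\[
\|\H-\H^N\|_{H^{s+1}(B\times B)}\lesssim\lambda.\tag{29}
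\]
The difference $\delta$ obeys $\partial_t\delta+\{\delta,\H\}=-\{f^N,\H-\H^N\}$. The vector field of $\H$ is divergence-free and bounded in $H^s(B\times B)$. The energy estimate for transport equations, and then the equation itself, yield
\[
\|\delta(t)\|_{H^s}\lesssim\int_0^t\lambda\,dt',\qquad \|\partial_t\delta\|_{H^{s-1}}\lesssim\lambda.\tag{30}
\]

(ii) We have $\Box_*-\Box_\eta=\e^2b\,u\,\partial^2$ and $(-\Box_\eta+M^2)u^N=\theta[f^N]+\e^2\partial_t^2u^N$. Therefore
\[
(-\Box_*+M^2)w=\theta[\delta]-\e^2\partial_t^2u^N+\e^2\N,\qquad
\N=N(u,f)+b\,u\,\partial^2(u^N+u^R).
\]
Let $\N^N$ be the value of $\N$ for $u=u^N$, $f=f^N$, $u^R=0$. We split the right side into $S+n$, where
\[
S=\theta[\delta]+\e^2(\N^N-\partial_t^2u'),\qquad n=\e^2(\N-\N^N)-\e^3\partial_t^2u''.
\]
By (20) and (23), the function $\N^N-\partial_t^2u'$ and its $t$-derivative are $O(|x|^{-3})$, uniformly in $\e$, together with their spatial derivatives. So they are bounded in $\|\cdot\|_*$. Since $\delta$ has compact support and $\delta(0)=0$, (30) gives
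\[
\|S(0)\|_*\lesssim\e^2,\qquad\|\partial_tS\|_*\lesssim\lambda .
\]
By (23), $\partial_t^2u''$ is bounded in $H^s$. By (20) and the product estimates,
\[
\|\N-\N^N\|_{H^s}\lesssim A+\|\delta\|_{H^s}+\|w\|_s+\|\partial w^h\|_{H^{s+1}}\lesssim A+\e^{-1}e ,
\]
where the norm of $w^h$ comes from the term $b\,y\,D\partial h$ only. Thus $\e^{-1}\|n\|_{H^s}\lesssim\e A+\lambda$. Lemma 3, applied to each component, gives
\[
\|w(t)\|_s\lesssim\e^2+\e A+\int_0^t\lambda\,dt'.\tag{31}
\]
Each component is measured here by a positive energy, so the sign of the ghost's energy plays no role.

(iii) Let $m_2<\infty$, and let $w^y$ be the $y$-component of $w$. We have $-\Delta h^N=2m_2^2\bar y^N$ and $-\Box_\eta h^R=2m_2^2\bar y^R$. So eq. (18) gives
\[
-\Box_*w^h=2m_2^2\bar w^y+\e^2\left(b\,\partial h\,\partial h+b\,y-\partial_t^2h^N+b\,u\,\partial^2(h^N+h^R)\right).
\]
Use $\|w^y\|_{H^{s+1}}\lesssim\|w\|_s$, $\|\partial^2h^R\|_{H^{s+1}}\lesssim A$ and
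\[
\|\partial h\,\partial h\|_{H^{s+1}}\lesssim\|\partial h\|_{L^\infty}\|\partial h\|_{H^{s+1}}\lesssim1+\e^{-1}e .
\]
Then the right side is $O(\e^2+e)$ in $H^{s+1}$. Lemma 3 with $k=s+1$, $m=0$ yields
\[
\e\|\partial w^h(t)\|_{H^{s+1}}\lesssim\int_0^t\lambda\,dt'.\tag{32}
\]

Add (30), (31), (32), and apply (25) with Schwarz's inequality. This gives
\[
e(t)\lesssim\e^2+\e^{1/2}A+\int_0^te\,dt',\qquad\text{hence}\qquad e(t)\lesssim\e^2+\e^{1/2}A,
\]
with a constant independent of $t_1$. For small $\e$ we obtain $e\le1/2$. By continuity the solution extends to $[0,t_*]$, and (24) holds. $\square$

\bigskip

We turn to the signs (4). SCHMIDT (1986) imposed them to exclude oscillating potentials. They are also needed for solutions of Newtonian size to exist.

Call a sequence of solutions of eqs. (2), (5) on $[0,t_*]$, with $c\to\infty$, \emph{Newtonian} if the following bounds hold uniformly in $c$ and $t$. The functions $f$ have support in a fixed ball and are bounded in $C^1(\mathbb R^6)$. The tensor $c^2(g-\eta)$ is bounded, and its derivatives $\partial^k$, $1\le k\le4$, are bounded in $L^2\cap L^\infty$. The solutions of Theorem 2 have these properties, the higher time derivatives being bounded by eqs. (5), (19).

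\medskip\noindent
{\bf Theorem 3.} {\it Suppose that (4) fails, so that $m_0^2$ or $m_2^2$ equals $-\mu^2$ for some $\mu>0$. If there is a Newtonian sequence with $f(0)=f_0$, then the Fourier transform of $\rho_0=\int f_0\,dv$ vanishes on the sphere $|\xi|=\mu$. In particular, there is none if $\rho_0\ge0$ is nonzero and supported in a ball of radius less than $\pi/(2\mu)$.}

\medskip\noindent
{\it Proof.} By eq. (5), $\partial_tf$ is bounded. So along a subsequence $\rho$ converges uniformly to a continuous function $\rho_\infty$ with $\rho_\infty(0)=\rho_0$.

Put $\Sigma_{\mu\nu}=R_{\mu\nu}-\frac16Rg_{\mu\nu}$. The trace of eq. (2), and eq. (2) with $\Box R$ eliminated, are
\[
\begin{gathered}
(1-m_0^{-2}\Box)R=-\tr_gT,\\
(1-m_2^{-2}\Box)\Sigma+\tfrac13(m_2^{-2}-m_0^{-2})\nabla\nabla R=T-\tfrac13g\tr_gT+O(\e^4).
\end{gathered}
\]
The functions $c^2R$ and $c^2\Sigma_{00}$ are bounded in $L^\infty([0,t_*];L^2)$. Along a further subsequence they have weak-$*$ limits $R_\infty$, $\Sigma_\infty$. Multiply the first equation and the $00$-component of the second by $c^2$. The nonlinear terms are then $O(\e^2)$, and the terms containing $\partial_0=\e\partial_t$ tend to zero as distributions. Hence
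\[
(1-m_0^{-2}\Delta)R_\infty=\rho_\infty,\qquad(1-m_2^{-2}\Delta)\Sigma_\infty=\tfrac23\rho_\infty .
\]
For a test function $\chi(t)$ put $\rho_\chi=\int\chi\rho_\infty\,dt$. One of the two equations shows that $\widehat{\rho_\chi}(\xi)/(\mu^2-|\xi|^2)$ is square integrable. The numerator is continuous, so it vanishes for $|\xi|=\mu$. Letting $\chi$ concentrate at $t=0$ proves the first claim. For the second, centre the ball at the origin. Then $\operatorname{Re}\widehat{\rho_0}(\xi)=\int\rho_0\cos(\xi\cdot x)\,dx>0$ for $|\xi|=\mu$. $\square$

\bigskip

The results carry over to the motion of test particles. Timelike geodesics of $g$ are the integral curves of $\H$. Since (29) holds on any fixed ball, (24) and (25) give
\[
\int_0^{t_*}\|\H-\H^N\|_{C^1(B\times B)}\,dt\lesssim\e^2+\e^{1/2}A .
\]
By Gronwall's inequality, geodesics with initial values in a bounded set follow the solutions of $\ddot x=D\phi$ up to an error of this order.

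For example, with finite masses the kernel of $\phi$ has the radial derivative $(m_0^2-4m_2^2)/(48\pi)$ at $r=0$. Let $m_0>2m_2$, let $\rho_0\ge0$ be nonzero and supported in a small ball about the origin, and release a test particle from rest just outside that ball. Then $x\cdot D\phi>0$ at its position, so for large $c$ it is driven away. Thus the short-range repulsion which SCHMIDT (1986) read off from the linearized field occurs in exact solutions of eq. (2).

\bigskip

We close with the limits of these results. The constants depend on $t_*$ and on the masses. No uniformity is claimed as $t_*\to\infty$ or as a finite mass tends to infinity, although the cases $m_0=\infty$ and $m_2=\infty$ themselves are covered. The matter is smooth, so point masses are not included. The error in (9) has the order of the first post-Newtonian terms, whereas we do not know whether the power $\e^{1/2}$ in (24) is optimal.

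\section*{References}

\noindent
CHOQUET-BRUHAT, Y.: 1971, Ann. Inst. Fourier {\bf 21} (3), 181.

\noindent
CHOQUET-BRUHAT, Y.: 2009, General Relativity and the Einstein Equations, Oxford Univ. Press.

\noindent
FIGUERAS, P., HELD, A., KOV\'ACS, \'A. D.: 2024, arXiv:2407.08775.

\noindent
LEFLOCH, P. G., MA, Y.: 2026, arXiv:2610.38795.

\noindent
L\"U, H., PERKINS, A., POPE, C. N., STELLE, K. S.: 2015, Phys. Rev. D {\bf 92}, 124019; arXiv:1508.00010.

\noindent
MORAWETZ, C. S.: 1968, Proc. Roy. Soc. London A {\bf 306}, 291.

\noindent
NOAKES, D. R.: 1983, J. Math. Phys. {\bf 24}, 1846.

\noindent
OLIYNYK, T. A.: 2007, Commun. Math. Phys. {\bf 276}, 131.

\noindent
QUANDT, I., SCHMIDT, H.-J.: 1991, Astron. Nachr. {\bf 312}, 97; arXiv:gr-qc/0109005.

\noindent
RENDALL, A. D.: 1994, Commun. Math. Phys. {\bf 163}, 89; arXiv:gr-qc/9303027.

\noindent
SCHMIDT, H.-J.: 1986, Astron. Nachr. {\bf 307}, 339; arXiv:gr-qc/0106037.

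\noindent
STELLE, K. S.: 1978, Gen. Rel. Grav. {\bf 9}, 353.

\noindent
TEDESCO, A.: 2026, arXiv:2607.10889.

\noindent
TEYSSANDIER, P.: 1989, Class. Quantum Grav. {\bf 6}, 219.

\noindent
WHITT, B.: 1984, Phys. Lett. B {\bf 145}, 176.

\noindent
ZHU, J., LI, H.: 2026, arXiv:2601.05750.

\end{document}
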